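\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\sphere}{\widehat{\mathbb C}}
\newcommand{\Fat}{\mathcal F}
\newcommand{\Jul}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Singular orbits and wandering domains]{A no-wandering-domain theorem for entire functions whose singular values accumulate on the Julia set}
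\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ye proved that a transcendental entire function has no wandering domains if its singular values are bounded and accumulate only in the Fatou set. We allow accumulation on the Julia set under two conditions near the accumulation points: each local branch of the function carries boundedly many singular values, and each singular orbit returns from infinity boundedly often. Neither condition can be dropped. In particular, we construct a function with a wandering domain whose singular set is bounded, real, and escapes uniformly. This answers a question of Mihaljevi\'c-Brandt and Rempe-Gillen.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $f$ is a transcendental entire function, with Fatou set $\Fat(f)$ and Julia set $\Jul(f)$. A component $U_0$ of $\Fat(f)$ is a \emph{wandering domain} if no two of the components $U_n\supset f^n(U_0)$ coincide. The \emph{singular set} $S(f)\subset\C$ is the closure of the set of critical values and finite asymptotic values, and $f\in\mathcal B$ means that $S(f)$ is bounded. We write $A'$ for the set of accumulation points of $A$ in $\sphere$, and put
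\[
 \Sigma(f)=S(f)'\setminus\Fat(f).
\]

Rational maps have no wandering domains \cite{Sullivan}, and neither do entire functions with finite singular set \cite{EL,GK}. Functions in $\mathcal B$ can have them, as Bishop showed \cite{Bishop}. Ye recently reproved Sullivan's theorem by means of hyperbolic area and obtained the following extension.

\begin{theorem}[Ye \cite{Ye}]\label{thm:ye}
If $\Sigma(f)=\varnothing$, that is, if $f\in\mathcal B$ and $S(f)'\subset\Fat(f)$, then $f$ has no wandering domains.
\end{theorem}

The method has since shown that orbits in wandering domains are unbounded \cite{PRW,DPU,Ye2}. Prochorov, Rempe and Waterman \cite{PRW} also announced that every such orbit accumulates at a point of $S(f)'$. The closest result to ours is \cite[Theorem~D]{Ye2}. It shows that, for wandering domains free of singular values, the known relations with the postsingular set \cite{BHKMT,MBRG,BFJK} survive when finitely many singular orbits are discarded. These results leave room for wandering domains once infinitely many singular values near $\Sigma(f)$ have unbounded orbits. Our main theorem addresses that situation.

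Let $D\subset\sphere$ be a disk and $V$ a component of $f^{-1}(D)$. Denote by $S(f,V)$ the set of finite singular values of $f:V\to D$. Thus $s\in D\cap\C$ lies outside $S(f,V)$ if and only if it has a connected neighborhood $O$ onto which every component of $V\cap f^{-1}(O)$ is mapped homeomorphically. We always have $S(f,V)\subset S(f)$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $f$ be a transcendental entire function. Suppose that there are an open set $W\supset\Sigma(f)$ and constants $\delta,R,N>0$ with the following properties.
\begin{enumerate}
\item If $D\subset W$ is a disk of spherical radius at most $\delta$ and $V$ is a component of $f^{-1}(D)$, then at most $N$ points of $S(f,V)$ have an orbit not contained in $\{|z|\le R\}$.
\item For each $s\in S(f)\cap W$, at most $N$ integers $j\ge0$ satisfy both $|f^j(s)|>R$ and $f^{j+1}(s)\in W$.
\end{enumerate}
Then $f$ has no wandering domains.
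\end{theorem}

Theorem~\ref{thm:ye} is the case $W=\varnothing$. Nothing is assumed about singular values outside $W$. Condition~(i) allows unbounded local degrees and logarithmic singularities. Condition~(ii) allows bounded orbits, escaping orbits, and a limited amount of recurrence. It is in the spirit of semihyperbolicity \cite{BM}, but is imposed only near $\Sigma(f)$. The special case in which all but finitely many singular orbits lie in one bounded set can also be deduced from \cite[Theorems~B and~D]{Ye2}.

The main theorem comes from a statement about arbitrary wandering domains. Let $z_0$ lie in a wandering domain, put $z_n=f^n(z_0)$, and let $\omega\subset\sphere$ be the set of limit points of $(z_n)$. Fix $0<\varepsilon<1$. Let $D_n$ be the spherical disk of radius $\varepsilon$ about $z_n$, let $V_n$ be the component of $f^{-1}(D_n)$ containing $z_{n-1}$, and put $S_n=S(f,V_n)$. A \emph{follower at time $n$} is a pair $(k,s)$ such that
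\[
 1\le k\le n,\qquad s\in S_k,\qquad f^{j-k}(s)\in D_j\quad\text{for }k\le j\le n.
\]
It records a singular value that the orbit meets at time $k$ and that stays with the orbit until time $n$.

\begin{theorem}\label{thm:follow}
Let $E\subset\C$ be finite and let $A\subset\C$ satisfy $f(A)\subset A$. If the number of followers $(k,s)$ at time $n$ with $s\notin A\cup E$ is bounded independently of $n$, then $\omega\subset A'$.
\end{theorem}

With $A=\varnothing$, this says that a wandering orbit has arbitrarily many followers simultaneously, whichever finite set of singular values is ignored. For entire functions, the theorem contains both the absence of bounded wandering orbits and the statement announced in \cite{PRW}; see Corollary~\ref{cor:limits}.

The proof uses Ye's area method, in the localized form of \cite{PRW,DPU}. In that method all losses of area are measured on one fixed surface, and they are summable because the $U_n$ are disjoint. Here the followers are punctures that move with $n$. We compare the moving surface with a fixed one by an inequality of Solynin, and control the comparison by induction on a disk where the total loss is small.

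One would like to dispense with either hypothesis of Theorem~\ref{thm:main}. Mihaljevi\'c-Brandt and Rempe-Gillen \cite{MBRG} asked whether $f\in\mathcal B$ can have a wandering domain when its singular values escape uniformly. They excluded this under an additional geometric assumption. Lazebnik \cite{Lazebnik} constructed a wandering domain for a function in $\mathcal B$ with each singular value escaping, but to our knowledge the uniform question has remained open. Uniform escape implies~(ii), so there is no wandering domain when (i) holds. Without (i), there can be one.

\begin{theorem}\label{thm:escape}
There is $f\in\mathcal B$ with a wandering domain such that $f(\R)\subset\R$, $S(f)\subset\R$, and $f^n\to\infty$ uniformly on $S(f)$. In particular, condition \textup{(i)} cannot be dropped.
\end{theorem}

Condition (ii) is also needed, even when $\Sigma(f)$ is a single preperiodic point.

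\begin{theorem}\label{thm:sine}
There is $f\in\mathcal B$ with a wandering domain such that condition \textup{(i)} holds with $N=1$, and $S(f)'$ is a single point, which is mapped to a repelling fixed point.
\end{theorem}

Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:follow} is proved in Section~\ref{sec:follow} and the main theorem in Section~\ref{sec:main}. Quasiconformal maps appear only in the constructions of Sections~\ref{sec:escape} and~\ref{sec:sine}.

\section{Preliminaries}\label{sec:prelim}

We keep the normalizations of \cite{Ye}. Euclidean disks are written $D(z,r)$.

\begin{definition}
For an open set $G\subset\sphere$ omitting at least three points, $\rho_G$ is the density of the complete metric of curvature $-4$ on each component, and $\dd\alpha_G=(2/\pi)\rho_G^2\dd x\dd y$.
\end{definition}

\indent\textbf{Facts.}
\begin{enumerate}[ref=(\roman*)]
\item\label{f:pick} Holomorphic maps do not expand these metrics, and coverings preserve them. In particular, $\rho_G$ increases when $G$ shrinks.
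\item\label{f:rec} If $F_j$ are increasing finite sets with $|F_1|\ge3$, then $\rho_{\sphere\setminus F_j}\to\rho_G$ locally uniformly on $G=\sphere\setminus\overline{\bigcup_jF_j}$ \cite[Lemma~2.2]{Ye}. By monotonicity, the same holds for increasing closed sets.
\item\label{f:punct} If $E$ is finite, then $\int_{G\setminus E}(\dd\alpha_{G\setminus E}-\dd\alpha_G)\le|E|$ \cite[Lemma~2.3]{Ye}.
\item\label{f:dyn} Repelling periodic points are dense in $\Jul(f)$. An orbit in a Fatou component that does not wander is bounded or tends to infinity \cite[Theorems~4 and~6]{Bergweiler}.
\item\label{f:B} If $f\in\mathcal B$, then its Fatou components are simply connected, its escaping points lie in $\Jul(f)$, and $|zf'(z)/f(z)|\to\infty$ as $f(z)\to\infty$ \cite[Section~2]{EL}.
\end{enumerate}

For sets with finite complement, the next lemma appears in \cite{DPU}; see also \cite{PRW}.

\begin{lemma}\label{lem:local}
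Let $Q\subset\sphere$ consist of three points, and let $D^*\Subset D$ be disks. There is $C<\infty$ such that every open set $X\subset\sphere\setminus Q$ satisfies
\[
 \int_{X\cap D^*}(\dd\alpha_{X\cap D}-\dd\alpha_X)\le C.
\]
\end{lemma}
\begin{proof}
We may take $D=\D$. Choose $\chi\in C_c^\infty(\D)$ with $\chi\ge0$ and $\chi=1$ on $D^*$. The density $\rho_X\ge\rho_{\sphere\setminus Q}$ is bounded below on $\D$. Hence points of a fixed neighborhood of $\operatorname{supp}\chi$ have $X$-distance at least $d>0$ from $\partial\D$, with $d$ independent of $X$. Restricting a universal cover of $X$ to $D(0,\tanh d)$ shows that $u=\log(\rho_{X\cap\D}/\rho_X)$ satisfies $0\le u\le\log\coth d$ there.

Suppose that $\sphere\setminus X$ is finite. Since $\Delta u=4(\rho_{X\cap\D}^2-\rho_X^2)\ge0$, the function $u$ extends subharmonically over the punctures. The integral in question is therefore at most
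\[
 \frac1{2\pi}\int u\,\Delta\chi\le\frac{\log\coth d}{2\pi}\int|\Delta\chi|.
\]
For general $X$, take increasing finite sets containing $Q$ whose union is dense in $\sphere\setminus X$, and use Fact~\ref{f:rec} and Fatou's lemma.
\end{proof}

The following inequality is due to Solynin; see Kraus and Roth \cite{KR}. We include a short proof.

\begin{lemma}\label{lem:solynin}
If $X_1,X_2$ are open subsets of a hyperbolic open set $X$, then $\rho_{X_1\cap X_2}\,\rho_X\le\rho_{X_1}\rho_{X_2}$ on $X_1\cap X_2$.
\end{lemma}
\begin{proof}
The density $\lambda=\rho_{X_1}\rho_{X_2}/\rho_X$ dominates both $\rho_{X_1}$ and $\rho_{X_2}$, so it is complete on each component of $X_1\cap X_2$. Since $(\rho_{X_1}^2-\rho_X^2)(\rho_{X_2}^2-\rho_X^2)\ge0$, we have
\[
 \Delta\log\lambda=4(\rho_{X_1}^2+\rho_{X_2}^2-\rho_X^2)\le4\lambda^2.
\]
By Yau's Schwarz lemma \cite{Yau}, a complete conformal metric of curvature at least $-4$ dominates every conformal metric of curvature $-4$. Thus $\lambda\ge\rho_{X_1\cap X_2}$.
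\end{proof}

For a wandering orbit $z_n\in U_n$, let $B_n(t)$ be the hyperbolic disk in $U_n$ with center $z_n$ and radius $t$. Fact~\ref{f:pick} gives $f(B_n(t))\subset B_{n+1}(t)$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item For each $t$, the spherical diameter of $B_n(t)$ tends to zero. All points of $\bigcup_nU_n$ have the same limit set $\omega$, and $\omega\cap\Fat(f)=\varnothing$.
\item For each $R>0$ there is a finite set $E$ such that, if $\varepsilon$ is small enough, then $S_n\subset E$ whenever $|z_{n-1}|\le R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Universal covers $(\D,0)\to(U_n,z_n)$ omit $\Jul(f)$ and so form a normal family. By Hurwitz's theorem, a nonconstant limit would place one point in infinitely many $U_n$. Hence the diameters tend to zero, and $\omega$ does not depend on the starting point. An orbit in a wandering domain meets each Fatou component at most once, so $\omega\cap\Fat(f)=\varnothing$.

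(ii) Every $\zeta\in\C$ has a neighborhood that $f$ maps properly onto a disk about $f(\zeta)$, with no critical value except possibly $f(\zeta)$. The parts of finitely many such neighborhoods that map to the disks of half the radius cover $\{|z|\le R\}$. For small $\varepsilon$ and $|z_{n-1}|\le R$, the set $V_n$ lies in one of these finitely many neighborhoods. Take for $E$ the corresponding values $f(\zeta)$.
\end{proof}

\section{Singular values that follow a wandering orbit}\label{sec:follow}

\begin{proof}[Proof of Theorem~\ref{thm:follow}]
Let $N$ bound the number of followers in the statement. Let $T_n$ be the set of their positions $f^{n-k}(s)$ at time $n$. Then
\begin{equation}\label{eq:T}
 |T_n|\le N,\qquad S_n\subset A\cup E\cup T_n,\qquad f(T_{n-1})\cap D_n\subset T_n.
\end{equation}

\smallskip\noindent\emph{Step 1: reductions.}
If $A$ contains a point of some $U_n$, then the orbit of that point consists of distinct points of $A$ and accumulates on all of $\omega$. So we may assume that $\overline A$ meets no $U_n$.

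Suppose that some $U_n$ is multiply connected. By Baker's theorem \cite[Theorem~3.1]{Baker}, $\omega=\{\infty\}$, and $U_n$ contains a closed curve whose iterates tend to infinity uniformly and eventually wind around $0$. Choose $R$ with $\{|w|>R\}\subset D_n$ for all large $n$. Every component of $\{|f|>R\}$ is unbounded, so it meets all sufficiently late iterates of the curve. These iterates lie in $\{|f|>R\}$, which is therefore connected. It follows that $S_n\supset S(f)\cap\{|w|>R\}$ for large $n$. This set is unbounded by Fact~\ref{f:B}. By \eqref{eq:T}, $A$ is unbounded, as required.

From now on all $U_n$ are simply connected.

\smallskip\noindent\emph{Step 2: choice of constants.}
Fix three repelling periodic points, forming a set $Q$. Choose finitely many disks $\Omega_i^*\Subset\Omega_i$ of spherical diameter less than $\varepsilon$ such that the $\Omega_i^*$ cover $\sphere$. By Lemma~\ref{lem:local} and Fact~\ref{f:punct}, there is $C\ge1$ such that, for every open $X\subset\sphere\setminus Q$,
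\begin{equation}\label{eq:cost}
 \sum_i\int_{Y_i\cap\Omega_i^*}(\dd\alpha_{Y_i}-\dd\alpha_X)\le C,
 \qquad\text{where }Y_i=(X\cap\Omega_i)\setminus E.
\end{equation}

Put $M=4N+6$, and let $r$ be the radius of a hyperbolic disk in $\D$ of $\alpha_\D$-area $M$. There is $H=H(r)\ge1$ with the following property. If $h$ maps a hyperbolic disk of radius $2r$ in $\D$ univalently into any hyperbolic open set $X$, then on the concentric disk of radius $r$,
\begin{equation}\label{eq:harnack}
 \sup\,(h^*\rho_X/\rho_\D)^2\le H\inf\,(h^*\rho_X/\rho_\D)^2.
\end{equation}
To see this, center the disks at $0$ and lift $h$ to a univalent map $\tilde h$ into $\D$ fixing $0$. Then $h^*\rho_X=|\tilde h'|/(1-|\tilde h|^2)$. The Schwarz lemma bounds $|\tilde h|$ away from $1$ on the smaller disk, and Koebe's theorem bounds the distortion of $\tilde h'$.

Choose $t$ so large that a hyperbolic disk of radius $t$ in $\D$ contains at least $4HC$ disjoint hyperbolic disks of radius $2r$. Write $B_n=B_n(t)$. By Lemma~\ref{lem:basic}, for all large $n$ there is an index $i(n)$ with
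\[
 B_n\subset\Omega^*_{i(n)}\subset\Omega_{i(n)}\subset D_n,\qquad U_n\cap E=\varnothing.
\]
For large $k$, a point of $S_k\cap B_k$ gives a follower at every later time, and it lies outside $A\cup E$. This can happen at most $N$ times. Fix $m\ge1$ so that the displayed properties and $S_n\cap B_n=\varnothing$ hold for all $n\ge m$.

For $n>m$, the component of $f^{-1}(B_n)$ containing $B_{n-1}$ lies in $V_n$, so it covers the simply connected set $B_n$. Consequently $h_n=f^{n-m}$ is injective on $B_m$.

By Facts~\ref{f:rec} and~\ref{f:dyn}, there is a finite union $P\supset Q$ of repelling cycles such that
\[
 X=\C\setminus(\overline A\cup P)\quad\text{satisfies}\quad\rho_X^2\ge\tfrac12\rho_{U_m}^2\ \text{ on }B_m.
\]
We use this $X$ in \eqref{eq:cost}.

\smallskip\noindent\emph{Step 3: one iterate.}
Put $\mu=\alpha_{U_m}$. For $n\ge m$ define, almost everywhere on $B_m$,
\[
 a_n=\Bigl(\frac{h_n^*\rho_X}{\rho_{U_m}}\Bigr)^2,\qquad
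 b_n=\Bigl(\frac{h_n^*\rho_{X\setminus T_n}}{\rho_{U_m}}\Bigr)^2,\qquad
 c_n=\Bigl(\frac{\rho_{Y_{i(n)}}}{\rho_X}\Bigr)^2\circ h_n-1.
\]
Then $c_n\ge0$ and $b_m\ge a_m\ge1/2$.

Let $n>m$ and $Y=Y_{i(n)}$. Take $w\in B_{n-1}$ with $f(w)\notin T_n$, and let $O$ be the component of $Y\setminus T_n$ containing $f(w)$. By \eqref{eq:T}, $O\subset(D_n\cap\C)\setminus S_n$. The component of $f^{-1}(O)$ containing $w$ lies in $V_n$ and hence covers $O$. It avoids $\overline A\cup P$ by forward invariance, and it avoids $T_{n-1}$ by \eqref{eq:T}. Therefore
\begin{equation}\label{eq:pull}
 \rho_{X\setminus T_{n-1}}(w)\le\rho_{Y\setminus T_n}(f(w))\,|f'(w)|.
\end{equation}

We use \eqref{eq:pull} in two ways. Lemma~\ref{lem:solynin}, applied to $Y$ and $X\setminus T_n$, gives the pointwise estimate
\begin{equation}\label{eq:point}
 b_{n-1}\le(1+c_n)\,b_n.
\end{equation}
Fact~\ref{f:punct} and the injectivity of $h_n$ give, for every measurable $B\subset B_m$,
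\begin{equation}\label{eq:int}
 \int_Bb_{n-1}\dd\mu\le\alpha_Y(h_n(B))+N=\int_Ba_n(1+c_n)\dd\mu+N.
\end{equation}

\smallskip\noindent\emph{Step 4: induction.}
The sets $h_n(B_m)\subset\Omega^*_{i(n)}$ are pairwise disjoint, so \eqref{eq:cost} yields $\sum_{n>m}\int_{B_m}a_nc_n\dd\mu\le C$. By the choice of $t$, there is a hyperbolic disk $B$ of radius $r$ in $U_m$, whose concentric disk of radius $2r$ lies in $B_m$, such that
\begin{equation}\label{eq:small}
 \sum_{n>m}\int_Ba_nc_n\dd\mu\le\frac1{4H}.
\end{equation}
Note that $\mu(B)=M$. We claim that
\begin{equation}\label{eq:floor}
 \alpha_X(h_n(B))=\int_Ba_n\dd\mu\ge\frac M4\qquad(n>m).
\end{equation}

Suppose that this holds for all indices $k$ with $m<k<n$. By \eqref{eq:harnack}, $a_k\ge1/(4H)$ on $B$ for these $k$. Hence \eqref{eq:small} gives $\sum_{m<k<n}\int_Bc_k\dd\mu\le1$. Iterating \eqref{eq:point}, we find
\[
 b_{n-1}\ge\frac12\prod_{m<k<n}(1+c_k)^{-1}\ge\frac12\Bigl(1-\sum_{m<k<n}c_k\Bigr).
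\]
Thus $\int_Bb_{n-1}\dd\mu\ge(M-1)/2$. Now \eqref{eq:int} and \eqref{eq:small} give
\[
 \int_Ba_n\dd\mu\ge\frac{M-1}2-1-N=\frac M4,
\]
which proves the claim.

Finally, suppose that $p\in\omega\setminus A'$. Some disk about $p$ contains only finitely many points outside $X$. By Facts~\ref{f:pick} and~\ref{f:punct}, a smaller disk about $p$ has finite $\alpha_X$-area. By Lemma~\ref{lem:basic}, it contains infinitely many of the disjoint sets $h_n(B)$. This contradicts \eqref{eq:floor}.
\end{proof}

\begin{corollary}[see \cite{PRW,DPU,Ye2}]\label{cor:limits}
For every wandering domain, $\infty\in\omega$ and $\omega\cap S(f)'\ne\varnothing$.
\end{corollary}
\begin{proof}
If the orbit is bounded and $\varepsilon$ is small, then all $S_n$ lie in one finite set, by Lemma~\ref{lem:basic}(ii). If $\omega\cap S(f)'=\varnothing$, the same holds for small $\varepsilon$ after $z_0$ is replaced by a late iterate. In either case Theorem~\ref{thm:follow} with $A=\varnothing$ gives $\omega=\varnothing$, which is impossible.
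\end{proof}

\section{Functions with boundedly many returns from infinity}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $z_0$ lies in a wandering domain, and put
\[
 A=\{z:|f^j(z)|\le R\text{ for all }j\ge0\}.
\]
Choose an open set $W_0$ with $\Sigma(f)\subset W_0\Subset W$. The accumulation points of $S(f)\setminus W_0$ form a compact subset of $\Fat(f)$, which is disjoint from $\omega$. Using also Lemma~\ref{lem:basic}(ii), choose $\varepsilon\le\delta$ so small that:
\begin{itemize}
\item the points of $S(f)\setminus W_0$ within spherical distance $2\varepsilon$ of $\omega$ form a finite set $E_1$;
\item every spherical disk of radius $\varepsilon$ that meets $W_0$ lies in $W$;
\item if $|z_{k-1}|\le R+1$, then $S_k$ lies in a fixed finite set $E_2$;
\item if $|z_{k-1}|>R+1$, then $D_{k-1}$ does not meet $\{|z|\le R\}$.
\end{itemize}
Replacing $z_0$ by a late iterate, assume that every $z_n$ is within $\varepsilon$ of $\omega$. Put $E=E_1\cup E_2$.

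Call $k$ \emph{active} if $S_k\not\subset A\cup E$. For an active $k$, the disk $D_k$ meets $W_0$ and so lies in $W$, while $D_{k-1}$ avoids $\{|z|\le R\}$. Condition~(i) gives $|S_k\setminus A|\le N$.

Among the followers at time $n$ with singular value outside $A\cup E$, if there are any, let $(k,s)$ have the smallest $k$. Then $s\in S(f)\cap W$. Each active $l$ with $k<l\le n$ satisfies
\[
 |f^{l-k-1}(s)|>R,\qquad f^{l-k}(s)\in W.
\]
By condition~(ii), there are at most $N$ such $l$. So there are at most $N(N+1)$ of these followers at time $n$. Theorem~\ref{thm:follow} gives $\omega\subset A'\subset\{|z|\le R\}$, contrary to Corollary~\ref{cor:limits}.
\end{proof}

\begin{corollary}
Let $f\in\mathcal B$ satisfy condition \textup{(i)} of Theorem~\ref{thm:main}. If $f^n\to\infty$ uniformly on $S(f)\setminus E$ for some finite set $E$, then $f$ has no wandering domains.
\end{corollary}
\begin{proof}
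By continuity, the convergence is also uniform on $S(f)'$. Shrink $W$ so that it is bounded and avoids $E\setminus S(f)'$. The points of $S(f)\cap W$ then visit $W$ a bounded number of times, so (ii) holds for a larger $N$.
\end{proof}

\begin{example}
Let $f(z)=Q(z)\cosh z$ be entire, where $Q$ is a nonconstant even real rational function with $\lambda=Q(\infty)\in\R\setminus\{0\}$. Then $f$ has no wandering domains.

Indeed, $f$ has no finite asymptotic values. Its large critical points solve $\tanh z=-Q'(z)/Q(z)=o(1)$. There is one near each point $i\pi k$ with $|k|$ large, and no others. By symmetry they lie on the imaginary axis, where $f$ is real. Thus $S(f)'=\{\pm\lambda\}$, and a small neighborhood $W$ of this set contains only real singular values. The components of $f^{-1}(W)$ are bounded, and all but finitely many contain just one critical point, so (i) holds. Condition~(ii) holds because $|f(x)|\to\infty$ as $x\to\pm\infty$.

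After $Q$ is multiplied by a large constant, $\lambda$ escapes. It then lies in $\Jul(f)$, and Theorem~\ref{thm:ye} does not apply. No information about the orbits of nonreal critical values is needed.
\end{example}

\section{A wandering domain with uniformly escaping singular values}\label{sec:escape}

We first construct a function that is doubly exponential along the real axis and nearly constant just beside it, like the classical entire functions that are bounded outside a half-strip. The main work is to make all singular values real. The wandering domain will then run alongside the singular orbits without meeting them. For other wandering domains in $\mathcal B$ that avoid the critical points, obtained by quasiconformal folding, see \cite{FJL,Lazebnik}.

\begin{proposition}\label{prop:F}
There are a transcendental entire function $F$ with $F(\R)\subset\R$ and constants $K,C\ge1$ and $0<\theta<1$ with the following properties.
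\begin{enumerate}
\item $S(F)\subset[-2,2]\setminus\{0\}$.
\item As $x\to\pm\infty$, we have $F(x)\to\pm\infty$, $\log\log|F(x)|\sim|x|$, and $\inf_{D(x,|x|^{-K})}|F|\to\infty$.
\item If $|z|$ is large, $|\arg(\pm z)|\le\pi/6$ and $|\im z|\ge|z|^\theta$, then
\[
 |F(z)\pm1|\le C|z|^{-2},\qquad|\im F(z)|\ge C^{-1}|z|^{-3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: model maps.}
Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $Y$ be a large constant and put $\kappa(y)=y\,\chi(y+Y+1)$. For $\zeta=x+iy$, define
\[
 q_\pm(\zeta)=i\kappa(y)\pm e^{i\zeta-1},\qquad M_\pm(\zeta)=x+q_\pm(\zeta).
\]
For $y\ge-Y$ we have $M_\pm=\zeta\pm e^{i\zeta-1}$. The critical points of this map are simple and are given by
\[
 \zeta_k^\pm=\pm\pi/2+2\pi k-i\qquad(k\in\mathbb Z).
\]
The function $q_\pm$ vanishes at these points. For $y\le-Y$ the exponential term dominates, so that $\partial M_\pm\ne0$ and $|\bar\partial M_\pm|\le|\partial M_\pm|/4$. Also $|q_\pm/\partial M_\pm|\to1$ as $y\to-\infty$. By periodicity in $x$, there is $C_1$ with $|q_\pm|\le C_1|\partial M_\pm|$ on $\{y\le Y+1\}$.

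Choose a smooth odd diffeomorphism $v:\R\to(-1,1)$ with
\[
 v'>0,\qquad|v''|\le v'/(2C_1),\qquad v(x)=1-c_0(\log x)^{-2}\quad\text{for large }x.
\]
For example, take $v'=c_0e^h$, where $h$ is smooth and even, $|h'|\le1/(2C_1)$, and $e^{h(x)}=2/(x\log^3x)$ for large $x$. The constant $c_0>0$ is fixed by $\int_0^\infty v'=1$. Define
\[
 G_\pm(\zeta)=v(x)+v'(x)\,q_\pm(\zeta)\qquad(y\le Y+1).
\]
Omitting the signs, we have $\partial G=v'\partial M+v''q/2$ and $\bar\partial G=v'\bar\partial M+v''q/2$. Hence
\[
 |\bar\partial G|\le\tfrac12v'|\partial M|\le\tfrac23|\partial G|.
\]
So $G_\pm$ is quasiregular and is a local diffeomorphism away from the points $\zeta_k^\pm$. At these points it takes the real values $v(\re\zeta_k^\pm)$.

Put $\beta(y)=-\kappa(y)e^{y+1}$. Then
\[
 \im G_\pm=v'(x)e^{-y-1}\bigl(\pm\sin x-\beta(y)\bigr).
\]
The function $\beta$ vanishes for $y\le-Y-1$, rises monotonically to $\beta(-1)=1$, and then decreases strictly. Thus $G_\pm^{-1}(\R)$ consists of the following curves:
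\begin{itemize}
\item a graph $\Gamma_\pm\subset\{|y|\le1\}$ over the real axis, passing through all the $\zeta_k^\pm$;
\item a \emph{left arc} $x=\re\zeta_k^\pm-\arccos\beta(y)$ and a \emph{right arc} $x=\re\zeta_k^\pm+\arccos\beta(y)$, with $y\le-1$, descending from each $\zeta_k^\pm$.
\end{itemize}
The arcs are vertical for $y\le-Y-1$. Since $G_\pm$ is locally injective off the critical points, it maps $\Gamma_\pm$ increasingly onto $(-1,1)$. It increases to $+\infty$ along left arcs and decreases to $-\infty$ along right arcs.

Let $\Omega_\pm$ be the closed region below $\Gamma_\pm$. The arcs divide it into faces. On each face $x$ is bounded, so $G_\pm\to\infty$ as $\zeta\to\infty$. Each face is therefore mapped properly and without branching onto a half-plane, hence homeomorphically, and its boundary is mapped homeomorphically onto $\R$. The face between the two arcs from one critical point goes to the upper half-plane $\mathbb H$. The other faces go to the lower half-plane.

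\smallskip\noindent\emph{Step 2: a Riemann surface.}
Consider three pieces, each with a projection $\varpi$ to $\C$:
\begin{itemize}
\item $\Omega_1$ is the closed part of $\Omega_+$ to the right of the right arc from $\zeta_0^+$, with $\varpi=G_+-2$;
\item $\Omega_2$ is a copy of $\Omega_+$, with $\varpi=G_+$;
\item $\Omega_3$ is the closed part of $\Omega_-$ to the left of the right arc $\ell$ from $\zeta_0^-$, with $\varpi=G_-+2$.
\end{itemize}
Put $b=2-v(\pi/2)$. The projections map $\partial\Omega_1$, $\partial\Omega_2$ and $\Omega_3\cap\Gamma_-$ homeomorphically onto $(-\infty,-1)$, $(-1,1)$ and $(1,b]$, respectively. Use these maps to glue the pieces to $\Omega_0=(\mathbb H\cup\R)\setminus\{\pm1\}$, on which $\varpi$ is the identity.

The result is a simply connected surface whose border is the single line $\ell\cup[b,\infty)$, and $\varpi$ is real on this line. Its double $\mathcal R$ is homeomorphic to the plane. Extend $\varpi$ to $\mathcal R$ by reflection.

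The surface $\mathcal R$ consists of upper and lower half-planes glued along real intervals, with finitely many meeting at each vertex. It thus has a complex structure for which $\varpi$ is holomorphic. The values of $\varpi$ at the vertices lie in $(-2,2)\setminus\{0\}$ and accumulate exactly at $\pm1$. Let $Z$ be the closure of this set of values. Along each interval of $\R\setminus Z$, every half-plane is glued to exactly one half-plane of the opposite kind. Hence
\begin{equation}\label{eq:cover}
 \varpi\text{ is a covering over }\C\setminus Z,\qquad Z\subset[-2,2]\setminus\{0\}.
\end{equation}

\smallskip\noindent\emph{Step 3: a chart at infinity.}
Extend $v$ holomorphically to large $|\re\zeta|$ by the formula $1-c_0(\log\zeta)^{-2}$ and by oddness. For large $|x|$ and $Y\le y\le|x|$, replace $G_\pm$ by
\[
 (1-\chi(y-Y))\,G_\pm(\zeta)+\chi(y-Y)\,v(\zeta).
\]
On $Y\le y\le Y+1$, the difference $G_\pm-v$ and its gradient have size $v'(x)(O(e^{-Y})+o(1))$ as $|x|\to\infty$. There we also have $v'(\zeta)\sim v'(x)$ and $\im v(\zeta)\sim yv'(x)$. Since $Y$ is large, the modified map is quasiregular and takes values in $\mathbb H$ above $\Gamma_\pm$. It equals $v(\zeta)$ for $y\ge Y+1$.

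Put $p_\pm=\frac\pi2(\pm1+i)$. For large $|z|$ with $\im z\ge0$, define a coordinate $\zeta$ and a map $g$ on three half-strips:
\[
\begin{array}{lll}
 \Pi_1=\{\re z>0,\ \im z<3\pi/4\},&\zeta=e^{z-p_+},&g=G_+(\zeta)-2,\\[2pt]
 \Pi_2=\{|\re z|<3\pi/4\},&\zeta=e^{-i(z-p_-)},&g=G_+(\zeta),\\[2pt]
 \Pi_3=\{\re z<0,\ \im z<3\pi/4\},&\zeta=-e^{p_--z},&g=G_-(\zeta)+2.
\end{array}
\]
On the rest of the first and second quadrants, put respectively
\begin{equation}\label{eq:quadrants}
 g(z)=-1-c_0(z-p_+)^{-2},\qquad g(z)=1+c_0(z-p_-)^{-2}.
\end{equation}
These values lie in $\mathbb H$. Near the nonreal edges of the half-strips we have $G_\pm=v(\zeta)$, and substitution shows that the definitions agree there. On the right edge of $\Pi_2$, use $\log(-\zeta)=-i(z-p_+)$. For large real $x>0$,
\begin{equation}\label{eq:real}
 g(\pm x)=\pm\bigl(v'(0)\exp(e^{x-\pi/2}-1)-2\bigr).
\end{equation}
So reflection extends $g$ to a quasiregular map near infinity, holomorphic outside four half-strips.

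We now lift $g$ to $\mathcal R$. If $z\in\Pi_j$ and $\zeta\in\Omega_j$, let $\Phi(z)$ be the point $\zeta$ of $\Omega_j$. For all other large $z$ with $\im z\ge0$, let $\Phi(z)$ be the point $g(z)$ of $\Omega_0$. In the latter case one of the following holds:
\begin{itemize}
\item \eqref{eq:quadrants} applies, or $\zeta$ lies above $\Gamma_\pm$; then $g(z)\in\mathbb H$ is close to $1$ or $-1$;
\item $z\in\Pi_1$, and $\zeta$ lies in the closed face between the two arcs from $\zeta_0^+$; then $g(z)\in\mathbb H\cup\R$ is large.
\end{itemize}
The two definitions of $\Phi$ agree along the glued curves, and real points go to the border. Extend $\Phi$ by reflection. It is continuous and satisfies $\varpi\circ\Phi=g$, so it is quasiregular. Moreover, $\Phi(z)$ leaves every compact subset of $\mathcal R$ as $z\to\infty$, and every large interior point of $\Omega_2$ has exactly one preimage.

If $\mathcal R$ were conformally $\D$, then $\Phi$ would extend over $\infty$ with $|\Phi(\infty)|=1$, contradicting the maximum principle. So we may identify $\mathcal R$ with $\C$, and its reflection with complex conjugation. Then $\Phi$ has a pole at $\infty$. By the count of preimages its local degree is one, so $\Phi$ is $K$-quasiconformal near $\infty$ for some $K$.

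The function $|z|^{-2}$ is integrable over the support of the dilatation of $\Phi$. By the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter~V, \S6]{LV}, this implies that $\Phi(z)/z$ has a finite nonzero limit at $\infty$. The limit is real by symmetry, and we normalize it to be $1$. Put $F=\varpi$. Then $F\circ\Phi=g$, and (i) follows from \eqref{eq:cover}.

\smallskip\noindent\emph{Step 4: estimates.}
The $K$-quasiconformal maps $\Phi(tz)/t$ tend to the identity on $\C\setminus\{0\}$ as $t\to\infty$. So they and their inverses are uniformly H\"older continuous with exponent $1/K$ on $\{1/2\le|z|\le2\}$.

The first two assertions of (ii) follow from \eqref{eq:real}. For large real $|x|$, the H\"older estimate shows that $\Phi^{-1}$ maps $D(x,|x|^{-K})$ into $\{|\im z|\le1\}$. In the upper half of this strip, $\im\zeta\le-|\zeta|/2$, and $v'(\re\zeta)\ge|\zeta|^{-2}$ for large $\zeta$. Hence $g\to\infty$ in the strip, which completes (ii).

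Take $\theta=1-1/(2K)$. Let $z$ be as in (iii), and put $w=\Phi^{-1}(z)$, so that $w\sim z$. If $|\im w|\le3$, the H\"older estimate would give $|\im z|=O(|z|^{1-1/K})$, which is false. Thus $|\im w|>3$, and $F(z)=g(w)$ is given by \eqref{eq:quadrants} or its reflection. Both inequalities in (iii) follow, the second from the identity $|\im u^{-2}|=2|\re u||\im u|/|u|^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
\emph{Step 1: the singular values.}
Fix a large $\lambda$. For $\mu\in I=[3\lambda,e^{3\lambda}]$, put
\[
 p(w)=w\bigl(\lambda+\mu(w-1)^2\bigr),\qquad f=p\circ F.
\]
The zeros of $p'(w)=\lambda+\mu(3w-1)(w-1)$ lie in $[1/3,1]$, and $p(w)/w\ge\lambda$ for real $w\ne0$. The set $S(f)$ is contained in the union of $p(S(F))$ and the critical values of $p$. It is therefore a compact subset of $\{x\in\R:|x|\ge c_1\lambda\}$, where $0<c_1<1$ depends only on $F$.

If $\lambda$ is large, Proposition~\ref{prop:F} gives $f(x)/x\ge2$ and $f'(x)\ne0$ for real $|x|\ge c_1\lambda$. Hence $f\in\mathcal B$, and $f^n\to\infty$ uniformly on $S(f)$. For real $|x|\ge\lambda$ and all $\mu\in I$, we also have $|F(x)|\le|f(x)|\le|F(x)|^4$. Thus
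\begin{equation}\label{eq:growth}
 0.9|x|\le\log\log|f(x)|\le1.1|x|\qquad(|x|\ge\lambda).
\end{equation}

\smallskip\noindent\emph{Step 2: interlacing two orbits.}
Put $x_0=p(1)=\lambda$, $x_1=p(-1)=-\lambda-4\mu$, and $x_{k+2}=f(x_k)$. Then $t_k=(-1)^kx_k\ge\lambda$. We choose $\mu$ so that
\begin{equation}\label{eq:interlace}
 t_k/2\le\log t_{k+1}\le2t_k\qquad(k\ge0).
\end{equation}

Let $r_k=(\log t_{k+1})/t_k$. By \eqref{eq:growth}, $\log r_{k+1}=(\gamma_k-r_k)t_k$ with $\gamma_k\in[0.9,1.1]$. So $r_k>2$ implies $r_{k+1}<1/2$, and $r_k<1/2$ implies $r_{k+1}>2$. The relatively open sets
\[
 I_\pm=\{\mu\in I:\pm(-1)^k\log r_k>\log2\text{ for some }k\}
\]
are therefore disjoint. Taking $k=0$ shows that $3\lambda\in I_-$ and $e^{3\lambda}\in I_+$. Since $I$ is connected, some $\mu$ lies in neither set. Fix this $\mu$. From now on, the positive constants $c,C$ are independent of $k$.

\smallskip\noindent\emph{Step 3: inverse branches.}
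Put $L_j=t_j|f'(x_j)|/t_{j+2}>0$. Fact~\ref{f:B} gives $L_j\to\infty$. For large $j$, the function $\log|f|$ is positive and harmonic on $D(x_j,t_j^{-K})$. Harnack's gradient estimate and \eqref{eq:interlace} give
\[
 L_j\le2t_j^{K+1}\log t_{j+2}\le4t_j^{K+1}t_{j+1}=t_{j+1}^{1+o(1)}.
\]
Write $k+1=2m+e$ with $e\in\{0,1\}$, so that $f^m(x_e)=x_{k+1}$. Put
\[
 \Lambda_k=|(f^m)'(x_e)|=\frac{t_{k+1}}{t_e}\,L_eL_{e+2}\cdots L_{k-1}.
\]
By \eqref{eq:interlace}, $t_0t_1\cdots t_{k-1}=t_k^{o(1)}$. Hence, for large $k$,
\begin{equation}\label{eq:Lambda}
 c\le\Lambda_k/t_{k+1}\le t_k^{3/2}.
\end{equation}

Let $O_j=D(x_j,t_j/2)$. For large $j$, the branch of $f^{-1}$ sending $x_{j+2}$ to $x_j$ is univalent on $D(x_{j+2},3t_{j+2}/4)$. By Koebe's theorem and $L_j\to\infty$, its derivative on $O_{j+2}$ has modulus at most $t_j/(2t_{j+2})$. It therefore maps $D(x_{j+2},\eta t_{j+2})$ into $D(x_j,\eta t_j/2)$ for each $\eta\le1/2$. At the finitely many remaining $x_j$, the map $f$ is locally invertible. So for large $k$ there is a branch of $f^{-m}$ on $O_{k+1}$ sending $x_{k+1}$ to $x_e$.

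By the one-quarter theorem and \eqref{eq:Lambda}, $f^m$ maps $D(x_e,t_k^{-3/2}/8)$ univalently into $O_{k+1}$. By symmetry, it takes real values only at real points of this disk. Apply the distortion theorem, and then the one-quarter theorem on $D(w,|\im w|)$. This gives
\begin{equation}\label{eq:height}
 |\im f^m(w)|\ge c\,\Lambda_k|\im w|\qquad\text{for }|w-x_e|<t_k^{-3/2}/16.
\end{equation}

\smallskip\noindent\emph{Step 4: the wandering domain.}
For large $k$, consider the nonempty open sets
\[
 B_k=\{z\in O_k:|\im z|>|z|^\theta\}.
\]
The polynomial $p$ is real and $p'(\pm1)>0$. So for $z\in B_k$, Proposition~\ref{prop:F}(iii) gives
\[
 |f(z)-x_e|\le Ct_k^{-2},\qquad|\im f(z)|\ge c\,t_k^{-3}.
\]
By Step~3, $f^{m+1}(z)\in O_{k+1}$. By \eqref{eq:Lambda}, \eqref{eq:height} and $t_k\le2\log t_{k+1}$,
\[
 |\im f^{m+1}(z)|\ge c\,t_{k+1}t_k^{-3}>(2t_{k+1})^\theta.
\]
Thus $f^{m+1}(B_k)\subset B_{k+1}$ for all large $k$.

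Since $f(\R)\subset\R$, every iterate of $f$ omits $\R$ on $B_k$. Montel's theorem gives $B_k\subset\Fat(f)$. Each orbit starting in $B_k$ accumulates both at $\infty$ and at $x_0$. By Fact~\ref{f:dyn}, it starts in a wandering domain.
\end{proof}

\section{A perturbation of the sine function}\label{sec:sine}

As in \cite{Bishop,MPS}, we move infinitely many critical values so that each critical point is sent to the next. Simple critical points will suffice, because we let the disks around them shrink.

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
Put $c_k=\pi/2+2\pi k$. Fix $\chi\in C_c^\infty(\D)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Let $k_0$ be large, and let $\mathcal K$ be the set of sequences $u=(u_k)_{k\ge k_0}$ with $|u_k|\le(2/3)^k$. This set is convex, and compact in the product topology. Define
\[
 g_u(z)=\pi\sin z+\sum_{k\ge k_0}u_k\,\chi(z-c_k).
\]
The map $g_u$ is quasiregular, has the same critical points as $\sin z$, and has no finite asymptotic values. Its Beltrami coefficient $\mu_u$ is $O((2/3)^k)$ on $D(c_k,1)$ for $k\ge k_0$, and vanishes elsewhere. It depends continuously on $u$ in $L^1\cap L^\infty$.

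Let $\mathcal C$ and $\mathcal T$ be the Cauchy and Beurling transforms, and put $h=(1-\mu_u\mathcal T)^{-1}\mu_u\in L^{3/2}\cap L^3$. Then
\[
 \Phi_u(z)=z+\mathcal Ch(z)-\mathcal Ch(0)
\]
is a quasiconformal homeomorphism with coefficient $\mu_u$. This is standard for compactly supported coefficients \cite[Chapter~5]{AIM}. It follows here by truncation, using $\|\mathcal Ch\|_\infty\le C(\|h\|_{3/2}+\|h\|_3)$. The same bound shows that $\Phi_u-\mathrm{id}$ depends continuously on $u$ in the uniform norm, and is uniformly small when $k_0$ is large. By Cauchy's estimate, $\Phi_u'$ is then close to $1$ on $\{|\re z|\le10\}$.

Put $a=\Phi_u(\pi)$, $\tilde c_k=\Phi_u(c_k)$, and $f_u=(a/\pi)\,g_u\circ\Phi_u^{-1}$. This function is entire, and $f_u(\Phi_u(z))=a\sin z$ for $|\re z|\le10$. In particular, $f_u(a)=f_u(0)=0$, and $f_u'(0)$ is close to $\pi$. The singular values of $f_u$ are $\pm a$ and the points $a(1+u_k/\pi)$.

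Each component of $g_u^{-1}(D(\pi,1))$ lies in a component of $\{|\pi\sin z-\pi|<2\}$. So it is bounded and contains at most one critical point. Hence condition~(i) holds with $N=1$ and $W=D(a,1/2)$.

On $\Pi=\{|\re w|\le2\}$ we have $|a^2-w^2|>5$. Thus $\psi(w)=\Phi_u(\arcsin(w/a))$ is a branch of $f_u^{-1}$ with $\psi(\Pi)\subset\Pi$, $\psi(0)=0$ and $|\psi'|\le1/2$. Using principal branches, define
\[
 \xi_k=\Phi_u\Bigl(\frac\pi2+i\operatorname{arcosh}\frac{\tilde c_{k+1}}a\Bigr),\qquad
 s_k=\Phi_u\Bigl(\pi-\arcsin\frac{\psi^k(\xi_k)}a\Bigr).
\]
Then $\xi_k\in\Pi$, $|\xi_k|\le2\log k$ and $f_u(\xi_k)=\tilde c_{k+1}$. It follows that
\[
 f_u^{k+2}(s_k)=\tilde c_{k+1},\qquad0<|s_k-a|\le2^{-k}\log k.
\]
So $u\mapsto(\pi(s_k/a-1))_{k\ge k_0}$ maps $\mathcal K$ continuously into itself. It has a fixed point $u$ by the Schauder--Tychonoff theorem. For $f=f_u$ we obtain $f(\tilde c_k)=s_k$ and $S(f)'=\{a\}$.

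The orbit from $\tilde c_k$ to $\tilde c_{k+1}$ stays in $\{|\im z|\le2\log k\}$, and $|f(z)|\le Ce^{|\im z|}$ on $\C$. For large $k$, Cauchy's estimates therefore give $|f'|\le k^3$ within distance $1$ of this orbit. They also give $|f(z)-s_k|\le C|z-\tilde c_k|^2$ on $D(\tilde c_k,1)$. With $r_k=e^{-k^2}$, we have
\[
 Ck^{3(k+2)}r_k^2<r_{k+1}\qquad\text{for large }k.
\]
Hence $f^{k+3}$ maps $D(\tilde c_k,r_k)$ into $D(\tilde c_{k+1},r_{k+1})$, and $|f^n-f^n(\tilde c_k)|\le1$ on $D(\tilde c_k,r_k)$ for every $n$. The iterates are thus normal on this disk. The orbit of $\tilde c_k$ accumulates both at $\infty$ and at $a$. By Fact~\ref{f:dyn}, $\tilde c_k$ lies in a wandering domain.
\end{proof}

\end{document}
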